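\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oH}{\overline{H}}
\newcommand{\Comm}{\operatorname{Comm}}

\title{Canonical edge splittings, with and without Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reeves, Scott and Swarup showed that an edge splitting of the JSJ decomposition $\Gamma_{n,n+1}(G)$ of an orientable Poincar\'e duality pair is canonical unless it is a special canonical torus. We remove the duality hypothesis and characterize the non-canonical edges for all almost finitely presented groups for which $\Gamma_{n,n+1}(G)$ is defined. Exactly one new type of exception appears. We also solve their problem of deciding when a special canonical torus crosses a splitting.
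\end{abstract}

\section{Introduction}

This paper is about the extent to which the algebraic JSJ decomposition of a group shares a basic property of the topological one. The annuli and tori along which Jaco and Shalen \cite{JS} and Johannson \cite{Jo} cut a Haken $3$--manifold have intersection number zero with every essential annulus and torus, singular or not. In \cite{SS01}, Scott and Swarup replaced singular annuli and tori by almost invariant (a.i.) subsets of the fundamental group over $\Z$ and $\Z\times\Z$, and found that certain tori then lose this property. In \cite{SS03}, they constructed a decomposition $\Gamma_{n,n+1}(G)$ of any almost finitely presented group $G$ which has no nontrivial a.i. subset over a $VPCk$ subgroup with $k<n$. (Here $VPCk$ means virtually polycyclic of Hirsch length $k$.) It encloses all a.i. sets over $VPCn$ subgroups, but it takes account of an a.i. set over a $VPC(n+1)$ subgroup only if that set crosses none of the former. The omitted sets may cross edges. An edge is called \emph{canonical} if it is crossed by no a.i. set over a $VPCn$ or $VPC(n+1)$ subgroup.

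In Theorem 4.1 of \cite{RSS}, Reeves, Scott and Swarup found the non-canonical edges when $(G,\partial G)$ is an orientable $PD(n+2)$ pair and $G$ is not $VPC$. Each is a \emph{special canonical torus}. This means that its group $H$ is $VPC(n+1)$, that it crosses no essential annulus, and that $G$ splits over two incommensurable $VPCn$ subgroups of $H$. Their proof uses the boundary of the pair, and the description in \cite{SS05} of the vertices and edges of $\Gamma_{n,n+1}(G)$. Neither is available for general groups, where the edge groups need not even be finitely generated.

Our main result, Theorem \ref{main}, has no duality hypothesis. It says that if an a.i. set over a $VPCn$ or $VPC(n+1)$ subgroup $H$ crosses an edge of $\Gamma_{n,n+1}(G)$, then $H$ is $VPC(n+1)$ and virtually fixes that edge. It follows that an edge fails to be canonical exactly when its group has a $VPC(n+1)$ subgroup which coarsely separates both sides of the edge. Such an edge is either \emph{special}, which is the analogue of being a special canonical torus, or \emph{branched}. Branched edges do occur, so the theorem of \cite{RSS} is false as it stands for general groups. Duality is needed only to exclude them. In this way we recover that theorem and extend it to non-orientable pairs.

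One can also test an edge against splittings instead of a.i. sets. Problem 3.7 of \cite{RSS} asks when a special canonical torus with group $H$ crosses a splitting over $H$. It is suggested there that this always happens, except possibly next to one small kind of vertex of torus type. Theorem \ref{splittings} solves this problem in all dimensions, and also decides when the torus crosses a splitting over any $VPC$ subgroup. The suggested answer turns out to be incorrect. For example, the JSJ torus in a suitable union of two cable spaces crosses an a.i. set over $H$, but crosses no splitting over a $VPC$ subgroup. For Poincar\'e duality groups without boundary, compatibility of the JSJ decomposition with all $VPC$ splittings was already known; see the section on such groups in \cite{GL17}.

Section \ref{prelim} fixes notation and recalls the construction of $\Gamma_{n,n+1}(G)$. Section \ref{examples} introduces flaps, which take the place of the boundary in our arguments, and gives an example of a branched edge. The main result is proved in section \ref{proofmain}. Section \ref{comparisons} compares special canonical tori with other splittings, and section \ref{dim3} lists the outcome for $PD3$ pairs. Two remaining questions are in section \ref{questions}.

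\section{Preliminaries}\label{prelim}

Let $G$ be a finitely generated group with a fixed Cayley graph. For subsets $A$ and $B$ of $G$, we write $A^*=G-A$, we let $N_r(A)$ be the $r$--neighbourhood of $A$, and we write $A\preceq B$ if $A\subset N_r(B)$ for some $r$. If $H$ is a subgroup, $A$ is \emph{$H$--finite} when $A\preceq H$. A set which is $H$--finite and $K$--finite is $(H\cap K)$--finite. In particular, for subgroups, $H\preceq K$ means that $H$ is virtually contained in $K$. If $H$ is finitely generated, $N_r(H)$ is connected for large $r$.

Let $\delta X$ be the set of endpoints of edges joining $X$ to $X^*$. Then
\begin{equation}\label{cob}
\delta(X\cap Y)\subset(\delta X\cap N_1(Y))\cup(N_1(X)\cap\delta Y).
\end{equation}
The set $X$ is \emph{a.i. over $H$} if $HX=X$ and $\delta X\preceq H$. It is \emph{nontrivial} if $X$ and $X^*$ are $H$--infinite. In that case $A\preceq X$ if and only if $A\cap X^*$ is $H$--finite, and
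\[
A\preceq H\quad\Longleftrightarrow\quad A\preceq X\ \text{ and }\ A\preceq X^*.
\]
We freely replace $H$ by a subgroup of finite index. We say that $X$ \emph{cuts} $A$ if $A\cap X$ and $A\cap X^*$ are both $H$--infinite. If $X$ cuts $A$ and $A\preceq B$, then $X$ cuts $B$.

Let $X$ and $Y$ be nontrivial a.i. sets over $H$ and $K$. Their \emph{corners} are the four intersections of $X$ or $X^*$ with $Y$ or $Y^*$. By \cite{Sc}, $X\preceq Y$ if and only if $Y^*\preceq X^*$. Thus a corner is $H$--finite if and only if it is $K$--finite, and it is then called \emph{small}. The sets \emph{cross} if no corner is small, and are \emph{equivalent} if $X\preceq Y\preceq X$. If two corners are small, then $X$ is equivalent to $Y$ or $Y^*$. Note that if $Y$ cuts $H$, then $Y$ crosses $X$.

\begin{lemma}\label{position}
Let $X$ and $Y$ be nontrivial a.i. sets over finitely generated subgroups $H$ and $K$.
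\begin{enumerate}
\item Let $A\supset\delta X$ and $B\supset\delta Y$ be disjoint connected sets. Complement $X$ and $Y$ if necessary so that $B\subset X^*$ and $A\subset Y^*$. Then $X\cap Y$ is empty.
\item There is $D$ such that, for all $g\in G$, if the pair $(X,gY)$ has exactly one small corner, then this corner lies in $N_D(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) An edge leaving $X\cap Y$ would start in $\delta X\cap Y$ or in $\delta Y\cap X$, and both are empty.

2) Take connected neighbourhoods $A$ of $H$ and $B$ of $K$ containing the coboundaries. The elements $g$ for which $gB$ meets $A$ form finitely many double cosets $HgK$, and one bound serves for each double coset. For all other $g$, some corner is empty by part 1).
\end{proof}

We call a $VPC(k+1)$ group $H$ \emph{neat} if each $VPCk$ subgroup is commensurable with the kernel of an epimorphism $H\to\Z$. In that case $H$ commensurises each $VPCk$ subgroup, and subgroups of finite index in $H$ are also neat.

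\begin{lemma}\label{vpc}
Let $H$ be a $VPC(k+1)$ subgroup of $G$.
\begin{enumerate}
\item $H$ has a neat subgroup of finite index.
\item Suppose that $H$ is neat and is cut by an a.i. set $Y$ over $K$. Then $H\cap K$ is commensurable with the kernel of an epimorphism $\phi:H\to\Z$, and $\phi$ can be chosen so that $Y\cap H$ differs from $\{\phi>0\}$ by a $K$--finite set. In particular, $Y$ cuts each subgroup of $H$ which is not $K$--finite.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We first show, by induction on $k$, that a $VPCk$ subgroup $J$ is commensurable with the kernel of an epimorphism to $\Z$ from some subgroup of finite index in $H$. Let $A$ be a nontrivial free abelian normal subgroup of $H$. If $A\preceq J$, apply the induction to $H/A$. Otherwise $JA$ has finite index in $H$, and $A/(A\cap J)$ modulo torsion is $\Z$. The subgroup $J_1$ of $J$ acting trivially on this $\Z$ has index at most $2$, and $ja\mapsto\bar a$ is the required map $J_1A\to\Z$. Now a subgroup of finite index in $H$ with maximal first Betti number is neat, since its rational first cohomology does not change on passing to a further subgroup of finite index.

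2) The set $Y\cap H$ is a nontrivial a.i. subset of $H$ over $J=H\cap K$. Pass to a torsion free subgroup of finite index. Duality in $H$ gives $H_k(J;\Z_2)\cong H^1(H;\Z_2[J\backslash H])\neq0$. As $J$ has infinite index, it is $VPCk$, and so is commensurable with some $\ker\phi$. This kernel is finitely generated, so $Y$ is constant on each of $\{\phi>r\}$ and $\{\phi<-r\}$ for large $r$. The result follows.
\end{proof}

\begin{lemma}\label{components}
Let $H$ be a subgroup of $G$. There are finitely many $H$--orbits of components of $G-N_r(H)$, and each component $C$ is a.i. over its stabilizer $H_C$ in $H$. Any $H$--infinite set $A$ with $\delta A\subset N_r(H)$ contains an $H$--infinite component. If $C$ is $H$--infinite and $H_C$ has infinite index in $H$, then $C$ is nontrivial.
\end{lemma}

\begin{proof}
Each component meets $N_{r+1}(H)$, which is a finite union of cosets $Hg$, and $C\cap Hg$ is empty or is a single $H_C$--orbit. This gives the first two statements. The $H$--finite components therefore lie in one neighbourhood of $H$, and $A-N_r(H)$ is a union of components. This gives the third. The last holds because $H\subset C^*$.
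\end{proof}

\medskip
\emph{From now on $n\geq1$, and $G$ is almost finitely presented and has no nontrivial a.i. subset over a $VPCk$ subgroup with $k<n$.} A nontrivial a.i. set is \emph{$n$--canonical} if it crosses no a.i. set over a $VPCn$ subgroup. Let $\cE$ be the family of nontrivial a.i. sets over $VPCn$ or $VPC(n+1)$ subgroups. Let $\cF$ consist of all those over $VPCn$ subgroups and the $n$--canonical ones over $VPC(n+1)$ subgroups. A \emph{cross-connected component} (CCC) of $\cF$ is a class of the equivalence relation generated by crossing, equivalence and complementation. A member of $\cF$ is \emph{isolated} if it crosses no member of $\cF$.

If $e$ is an edge of a minimal $G$--tree with base vertex $x_0$, its two \emph{sides} are the sets of $g\in G$ for which $gx_0$ lies in one or the other half of the tree. They are nontrivial a.i. sets over the stabilizer $G(e)$, and up to equivalence they do not depend on $x_0$. A set crosses $e$ if it crosses these sides.

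The decomposition $\Gamma_{n,n+1}(G)$ is the reduced algebraic regular neighbourhood of $\cF$. Reduction does not change the edge splittings, so we use the tree $T$ of the unreduced regular neighbourhood. The following properties come from its construction in chapters 3, 5 and 13 of \cite{SS03}. See also section 2 of \cite{GL10}.

\begin{enumerate}
\item[(T1)] $T$ is minimal, and no member of $\cF$ crosses an edge of $T$. Each isolated member of $\cF$ is equivalent to a side of an edge.
\item[(T2)] The CCCs of $\cF$ are equivariantly identified with the $V_0$--vertices of the bipartite tree $T$. The edges at an isolated CCC have sides equivalent to its members. If $Y$ belongs to the CCC $u$, and $Z$ is the side of an edge which does not contain $u$, then $Y$ does not cut $Z$.
\item[(T3)] If a non-isolated CCC $u$ lies between the CCCs $u_1$ and $u_2$ in $T$, they have members $Y$, $Y_1$ and $Y_2$ with $Y_1\preceq Y\preceq Y_2$.
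\end{enumerate}
Almost finite presentation is used only to obtain this tree.

\begin{lemma}\label{separation}
Let $Z$ and $Z'$ be the sides away from $u$ of distinct edges at a non-isolated CCC $u$. Then some $Y\in u$ satisfies $Z\preceq Y$ and $Z'\preceq Y^*$.
\end{lemma}

\begin{proof}
By minimality there are CCCs $u_1$ and $u_2$ beyond the two edges. Take $Y_1\preceq Y\preceq Y_2$ as in (T3). By (T2), $Y$ does not cut $Z$ and $Y_1$ does not cut $Z^*$. Suppose that $Z\preceq Y^*$, so that $Y_1\preceq Y\preceq Z^*$. We cannot have $Z^*\preceq Y_1^*$, as $Y_1$ is nontrivial. So $Z^*\preceq Y_1$, and $Y$ is equivalent to $Z^*$. This is impossible, because $Y$ crosses a member of $\cF$. Hence $Z\preceq Y$, and similarly $Z'\preceq Y^*$.
\end{proof}

\section{Flaps and examples of almost invariant sets}\label{examples}

We begin with a variant of the results on weak crossing in chapter 13 of \cite{SS03}.

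\begin{lemma}\label{contained}
Let $Y$ be an a.i. set over a $VPCn$ subgroup $L$ which crosses an a.i. set $X$ over $H$. If $Y$ does not cut $H$, or if $H$ is $VPC(n+1)$, then $L\preceq H$.
\end{lemma}

\begin{proof}
If $H$ is $VPC(n+1)$ and $Y$ cuts $H$, then $H\cap L$ is $VPCn$ by Lemma \ref{vpc}. So we may suppose that $H\preceq Y^*$. By (\ref{cob}), the corners $X\cap Y$ and $X^*\cap Y$ have $L$--finite coboundary. For large $r$, each contains an $L$--infinite component of $G-N_r(L)$. By Lemma \ref{components} and our hypothesis on $G$, these components are invariant under subgroups of finite index in $L$. Hence $L\preceq X$ and $L\preceq X^*$, so that $L\preceq H$.
\end{proof}

\begin{definition}
A \emph{flap} of a $VPC(n+1)$ subgroup $H$ is a nontrivial a.i. set $W$ over a $VPCn$ subgroup of $H$ such that $H\preceq W^*$.
\end{definition}

In a $3$--manifold, one should think of the region cut off by an essential annulus which is parallel to a direction in a torus and disjoint from that torus.

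\begin{lemma}\label{flaps}
Let $H$ be a neat $VPC(n+1)$ subgroup of infinite index in $G$, and let $L$ be a $VPCn$ subgroup of $H$ over which there is a nontrivial a.i. set.
\begin{enumerate}
\item $H$ has a flap over a subgroup of finite index in $L$.
\item Let $W$ be a flap over $L$, and let $Y$ be a nontrivial a.i. set over a finitely generated subgroup $K$ with $L\preceq K$. If $H\not\preceq Y^*$, there is $h\in H$ such that $hW\subset Y$ and $Y-hW$ is $L$--infinite.
\item Let $Y$ be a nontrivial a.i. set, over any subgroup, with $HY=Y$. If $W\subset Y$ and $W'\subset Y^*$ are nontrivial a.i. sets over subgroups commensurable with $L$, then $W\cup W'$ crosses $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ is normal in $H$, and in part 2) that $L\subset K$.

1) Let $V$ be a nontrivial a.i. set over $L$. If $V$ does not cut $H$, then $V$ or $V^*$ is a flap. Otherwise take $\phi$ as in Lemma \ref{vpc}, choose $h$ with $\phi(h)=1$, and put $W=V-hV$. Then $W\cap H$ is $L$--finite. For each $g\in G$, the point $h^jg$ lies in $V$ for $j\gg0$ and in $V^*$ for $j\ll0$. Hence $W$ meets every coset $Hg$, and so is a flap.

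2) Choose $r$ so that $A=N_r(L)$ and $B=N_r(K)$ are connected and contain $\delta W$ and $\delta Y$. As $hA=N_r(Lh)$ for $h\in H$, the set of $h\in H$ for which $hA$ meets $B$ is $K$--finite. So is the set of $h\in H$ with $h^{-1}\in W$. Choose $h$ in the $K$--infinite set $H\cap Y$ and outside these two sets. Then $hA\subset Y$ and $B\subset hW^*$, so $hW\subset Y$ by Lemma \ref{position}. Finally $Y-hW$ contains all but an $L$--finite part of $H\cap Y$.

3) Each of $Y$ and $Y^*$ contains a coset $Hg$. As $W$ misses the one in $Y^*$, we have $H\preceq W^*$. So $W$ meets the one in $Y$ in an $L$--finite set, and $Y-W$ is $L$--infinite. Similarly $Y^*-W'$ is $L$--infinite.
\end{proof}

Let $\cB(L)$ be the family of nontrivial a.i. sets over subgroups commensurable with $L$. The argument for part 2) below is the one used for cylinders in section 3 of \cite{GL10}.

\begin{lemma}\label{ccc}
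Let $H$ and $L$ be as in Lemma \ref{flaps}.
\begin{enumerate}
\item Any member of $\cF$ which crosses a member of $\cB(L)$ lies in $\cB(L)$.
\item The non-isolated members of $\cB(L)$ form a single CCC $u_L$, and $H$ fixes $u_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\in\cB(L)$ be a flap of $H$.

1) Such a member $Y$ is over a $VPCn$ group $L'$. Suppose that $L'$ is not commensurable with $L$. By Lemma \ref{contained}, $Y$ cuts $L$. Hence $Y$ crosses $W$. Also $Y$ cuts $H$, so $L'\preceq H$ by Lemma \ref{vpc}. Thus $W$ does not cut $L'$, and Lemma \ref{contained} gives $L\preceq L'$, a contradiction.

2) Applying Lemma \ref{flaps}(2) twice gives disjoint flaps $W_1,W_2,W_3$ in $\cB(L)$, and $W_1\cup W_2$ crosses $W_2\cup W_3$. So there are non-isolated members. Suppose that two of them, $Y$ and $Y'$, do not cross, and complement them so that $Y\cap Y'$ is small. Let $A$ and $A'$ be members of $\cB(L)$ which cross $Y$ and $Y'$ respectively. Then $(A\cap Y)\cup(A'\cap Y')$ crosses both. With part 1), this shows that we have one CCC. It is fixed by $H$ because $H$ commensurises $L$.
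\end{proof}

\begin{proposition}\label{commensurable}
Let $X$ be a nontrivial a.i. set over a $VPC(n+1)$ group $H$, and suppose that there is a nontrivial a.i. set over some $VPCn$ subgroup of $H$. If $X$ crosses an $n$--canonical set $Y$ over a $VPC(n+1)$ group $K$, then $H$ and $K$ are commensurable.
\end{proposition}

\begin{proof}
We may assume that $H$ and $K$ are neat. Let $W$ be a flap of $H$ over $L$.

Suppose first that $Y$ cuts $H$. As $Y$ does not cross $W$, it does not cut $L$, so $L\preceq K$ by Lemma \ref{vpc}. By Lemma \ref{flaps}(2), there are $h,h'\in H$ such that $hW\subset Y$, $h'W\subset Y^*$, and $hW\cup h'W$ crosses $Y$. This contradicts the fact that $Y$ is $n$--canonical.

So we may assume that $H\preceq Y^*$. Suppose that $H$ and $K$ are not commensurable, so that $H\not\preceq Y$. By (\ref{cob}) and Lemma \ref{components}, for large $r$ there are $K$--infinite components $C\subset X\cap Y$ and $C'\subset X^*\cap Y$ of $G-N_r(K)$. Note that $K_C\preceq X$. If $X$ cuts $K$, Lemma \ref{vpc} gives $K_C\preceq H$. If not, we may name $X$ and $X^*$ so that $K\preceq X^*$, and again $K_C\preceq H$. Thus $K_C$ has infinite index in $K$, so $C$ is nontrivial and $K_C$ is $VPCn$. As $H\preceq Y^*\subset C^*$, the set $C$ is a flap of $H$. Lemma \ref{flaps}(2) gives $hC\subset Y^*$ with $Y^*-hC$ not $K_C$--finite. Since $Y-C$ contains $C'$, the set $C\cup hC$ crosses $Y$. This is again a contradiction.
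\end{proof}

Next we describe the exceptional edges.

\begin{definition}\label{types}
Let $U$ be a side of an edge $e$ of $T$, and let $H$ be a $VPC(n+1)$ subgroup of $G(e)$. We say that $H$ \emph{separates} $U$ if, for some $r$, at least two components of $G-N_r(H)$ meet $U$ in $H$--infinite sets. We say that $U$ is \emph{fibred along $H$} if $U$ contains a nontrivial a.i. set over a $VPCn$ subgroup of $H$, and we call that subgroup a \emph{fibre}.

The edge $e$ is \emph{special} if, for some $H$, both sides are fibred along $H$. It is \emph{branched} if, for some $H$, one side is fibred along $H$, and the other is not fibred along $H$ but is separated by $H$.
\end{definition}

\begin{lemma}\label{separates}
With this notation, $H$ separates $U$ if and only if $U$ is cut by an a.i. set over a subgroup of finite index in $H$. If $U$ is fibred along $H$, then $H$ separates $U$.
\end{lemma}

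\begin{proof}
Suppose that $A$ is such a set, over $H'$, and take $r$ with $\delta A\subset N_r(H)$. There are finitely many $H'$--orbits of components of $G-N_r(H)$, and $H'$ preserves $A$ and $U$. So each of $A$ and $A^*$ contains a component which meets $U$ in an $H$--infinite set. Conversely let $C$ and $C'$ be two such components. Subgroups of $VPC$ groups are separable, so there is $H'$ of finite index in $H$ with $C'$ not an $H'$--translate of $C$. Then $H'C$ cuts $U$.

Now let $W\subset U$ be a nontrivial a.i. set over a fibre $L$. It misses a coset of $H$, so $H\preceq W^*$ and $W$ is $H$--infinite. For large $r$ it contains an $H$--infinite component $C$ of $G-N_r(H)$. We have $H_C\preceq W$ and $H_C\preceq W^*$, so $H_C\preceq L$. Hence $C$ has infinitely many $H$--translates, and they all lie in $U$.
\end{proof}

\begin{example}[A branched edge]\label{branched}
Let $n=1$. Let $B_1$ and $B_2$ be the groups of hyperbolic knot exteriors, and let $B_0$ be the group of a cable space, with fibre group $L_0$. Identify a boundary subgroup of each with $H=\Z\times\Z$, and let $G$ be the amalgam of the three groups over $H$. It is finitely presented and one-ended. In the Bass--Serre tree, take the vertex of valence $3$ fixed by $H$ as base vertex. Let $Z_i$ be the side of the edge leading to $B_i$ which is away from this vertex, and put $Z=Z_0^*$. Generate $G$ by a union of generating sets of the $B_i$.

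Let $W$ be a nontrivial a.i. set over an infinite cyclic subgroup $L$ of $H$. If $W$ cuts a coset $gB_i$, then the corresponding manifold has an essential annulus whose group is commensurable with $g^{-1}Lg$ (see section 2 of \cite{RSS}). So $i=0$, and $L$ is commensurable with $gL_0g^{-1}$. As $H$ is malnormal in $B_1$ and $B_2$, no such coset lies in $Z$. The cosets $gB_i$ lying in $Z$ cover $Z$, and neighbouring ones share an $L$--infinite coset of $H$. So after complementing $W$, each of them meets $W$ in an $L$--finite set. Only finitely many $L$--orbits of them meet $\delta W$, and the others lie in $W^*$. Hence $Z\preceq W^*$. By Lemma \ref{contained}, $Z$ is therefore $1$--canonical. It also follows that $Z$ is not fibred. Further, $L$ must be commensurable with $L_0$. Otherwise $B_0$ would be the only vertex of its type virtually fixed by $L$, no coset would be cut, and the same argument would make $W$ trivial.

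Write $B_0=H*_{L_0}\Z$ and $H=L_0\times\langle h\rangle$. This expresses $Z_0$ as a disjoint union of flaps $h^jW_0$ over $L_0$. Suppose that $Y\in\cF$ crosses $Z$. By Proposition \ref{commensurable}, $Y$ is over a subgroup of finite index in $H$. As $Y$ cuts $Z_0$, some $Y\cap h^iW_0$ and some $Y^*\cap h^jW_0$ are nontrivial a.i. sets over a subgroup of $L_0$. Lemma \ref{flaps}(3) then contradicts the fact that $Y$ is $1$--canonical. So $Z$ is isolated in $\cF$, and gives an edge of $\Gamma_{1,2}(G)$.

This edge is crossed by $Z_1\cup\bigcup_jh^{2j}W_0$. It is branched and is not special, and $G$ does not split over two incommensurable cyclic subgroups of its group $H$.
\end{example}

\section{Proof of the main result}\label{proofmain}

\begin{theorem}[Main result]\label{main}
Let $n\geq1$, and let $G$ be an almost finitely presented group with no nontrivial a.i. subset over a $VPCk$ subgroup for $k<n$. Let $e$ be an edge of the tree of $\Gamma_{n,n+1}(G)$.
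\begin{enumerate}
\item If an a.i. set over a $VPCn$ or $VPC(n+1)$ subgroup $H$ crosses $e$, then $H$ is $VPC(n+1)$, and a subgroup of finite index in $H$ fixes $e$.
\item The following are equivalent:
\begin{enumerate}
\item $e$ is not canonical.
\item Some $VPC(n+1)$ subgroup of $G(e)$ separates both sides of $e$.
\item $e$ is special or branched.
\end{enumerate}
\item If both sides of $e$ are fibred along $H$, with fibres $L$ and $L'$, then $L$ and $L'$ are incommensurable, and $G$ splits over a subgroup commensurable with each of them.
\end{enumerate}
\end{theorem}

We first set up notation for part 1). Let $X\in\cE$ be over $H$ and cross $e$. Let $u$ be the $V_0$--vertex of $e$, let $Z$ be the side of $e$ away from $u$, and put $K=G(e)$. By (T1), $X$ is not in $\cF$. So $H$ is $VPC(n+1)$, and $X$ crosses an a.i. set $W$ over a $VPCn$ group $L$. By Lemmas \ref{vpc} and \ref{contained}, we may assume that $H$ is neat and contains $L$.

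In the next three lemmas we suppose, for a contradiction, that $J=H\cap K$ has infinite index in $H$. The first of them plays the part of Lemma 4.5 of \cite{RSS}.

\begin{lemma}\label{cutsK}
The set $X$ cuts $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{ccc}, $H$ fixes the vertex $u_L$. Let $U$ be the side of $e$ away from $u_L$. Then $H\preceq U^*$, and $hU\cap U$ is empty for $h\in H-K$. Suppose that $X$ does not cut $K$, say $K\preceq X^*$. The sets $\delta X\cap N_1(U)$ and $N_1(X)\cap\delta U$ are then both $H$--finite and $K$--finite. By (\ref{cob}), $V=X\cap U$ is a.i. over $J$. As $X$ crosses $U$, both $V$ and $U-V$ are $H$--infinite. In particular $V$ is nontrivial, so $J$ is $VPCn$. For $h\in H-K$, the set $V\cup hV$ is a.i. over the $VPCn$ group $J\cap hJh^{-1}$. It crosses $U$, since the four corners contain $V$, $U-V$, $hV$ and $h(U-V)$. This contradicts (T1).
\end{proof}

\begin{lemma}\label{crossesu}
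The CCC $u$ is not isolated, and $X$ crosses a member of $u$.
\end{lemma}

\begin{proof}
If $u$ is isolated, then $Z$ is equivalent to a member of $\cF$. Lemma \ref{contained} or Proposition \ref{commensurable} gives $K\preceq H$, which contradicts Lemma \ref{cutsK}.

Suppose that $X$ crosses no member of $u$. As $X\notin\cF$, it has exactly one small corner with each member. If $Y_1\preceq X$ and $Y_2\preceq X^*$, then $Y_1\preceq Y_2^*$, so $Y_1$ and $Y_2$ do not cross. As $u$ is cross-connected, we may therefore assume that every member of $u$ has its small corner in $X^*$. Fix $Y\in u$. For each $k\in K$ we have $kY\in u$, so Lemma \ref{position}(2) shows that $kY$ or $kY^*$ lies in $X\cup N_D(H)$, where $D$ is independent of $k$. But $k$ is at bounded distance from both $kY$ and $kY^*$. Hence $K\preceq X$, which contradicts Lemma \ref{cutsK}.
\end{proof}

\begin{lemma}\label{nomember}
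The set $X$ crosses no member of $u$.
\end{lemma}

\begin{proof}
Suppose first that $X$ crosses a member of $u$ over a $VPCn$ group $L_1$. By Lemma \ref{contained}, we may assume that $L_1\subset H$. By Lemma \ref{ccc}, $u=u_{L_1}$, and $H$ fixes $u$. Choose $h\in H-K$. Lemma \ref{separation} gives $Y\in\cB(L_1)$ with $Z\preceq Y$ and $hZ\preceq Y^*$. Put $Y'=Y\cap h^{-1}Y^*$. This is a.i. over a subgroup of finite index in $L_1$, and $K-Y'$ is $L_1$--finite. Also $H\cap Y'$ is $L_1$--finite. This is clear if $Y$ does not cut $H$, and otherwise it follows from Lemma \ref{vpc}(2). Hence $\delta X\cap N_1(Y')$ is $L_1$--finite, and $X\cap Y'$ is a.i. over a subgroup of finite index in $L_1$. It agrees with $X$ on all but an $L_1$--finite part of $K$, so it cuts $K$ by Lemma \ref{cutsK}. It therefore crosses $Z$, which contradicts (T1).

Now suppose that $X$ crosses a member of $u$ over a $VPC(n+1)$ group. Then all members of $u$ are $n$--canonical and over $VPC(n+1)$ groups. Applying Proposition \ref{commensurable} along chains of crossing sets shows that all these groups are commensurable with $H$. Thus $K\subset G(u)\subset\Comm_G(H)$, and after passing to a subgroup of finite index, $H$ fixes $u$. Choose $h\in H-K$, and take $Y\in u$ with $Z\preceq Y$ and $hZ\preceq Y^*$. Let $N=N_r(H)$ be connected and contain $\delta Y$ and $\delta W$.

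Consider the elements $k\in K$ for which $k\notin Y$, or $hk\notin Y^*$, or $kN$ meets $N$. Each condition defines an $H$--finite set. For the last, this is because such $k$ lie in finitely many double cosets $HgH$ with $g\in\Comm_G(H)$. By Lemma \ref{cutsK}, $K$ is $H$--infinite, so some $k\in K$ satisfies none of the three conditions. Then $kN\subset Y$, $hkN\subset Y^*$, and both are disjoint from $N$. Let $V$ be the one of $kW$ and $kW^*$ which misses $N$. Lemma \ref{position}(1) gives $V\subset Y$ and $hV\subset Y^*$. Now $V$ is over the $VPCn$ group $kLk^{-1}\cap H$, and $h$ commensurises this group because $H$ is neat. By Lemma \ref{flaps}(3), applied to a subgroup of finite index in $H$ preserving $Y$, the set $V\cup hV$ crosses $Y$. This contradicts the fact that $Y$ is $n$--canonical.
\end{proof}

For part 3) we need Theorem 3.13 of \cite{SS00}. In our terminology it says the following. Let $W$ be a nontrivial a.i. set over a finitely generated group $L$, and suppose that $W$ cuts no conjugate of $L$. Suppose also that there is no nontrivial a.i. set over any subgroup commensurable with a subgroup of infinite index in $L$. Then $G$ splits over a subgroup commensurable with $L$.

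\begin{proof}[Proof of Theorem \ref{main}]
1) Lemmas \ref{crossesu} and \ref{nomember} contradict each other. So $J$ has finite index in $H$.

2) Suppose that $X\in\cE$ crosses $e$. By part 1), we may assume that its group $H$ is neat, $VPC(n+1)$ and contained in $G(e)$. By Lemma \ref{separates}, $H$ separates both sides of $e$. As above, there is a nontrivial a.i. set over a $VPCn$ subgroup $L$ of $H$, and so there is a flap $W$ of $H$, say over $L$. Each side of $e$ contains a coset of $H$, and so meets $W^*$ in an $L$--infinite set. As $W$ does not cross $e$, one of $W\cap Z$ and $W\cap Z^*$ is $L$--finite. The other is a nontrivial a.i. set over $L$. Thus one side is fibred along $H$, and (a) implies (c).

By Lemma \ref{separates}, (c) implies (b). If (b) holds, the same lemma gives a.i. sets $A$ and $B$, over a common $VPC(n+1)$ group, such that $A$ cuts $Z$ and $B$ cuts $Z^*$. One of $A$, $B$ and their symmetric difference cuts both sides. So (b) implies (a).

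3) We may assume that $H$ is neat. The fibres are incommensurable by Lemma \ref{flaps}(3) and (T1). Let $W\in\cB(L)$. If $W$ cuts $gLg^{-1}$, then $W$ crosses $gW$. By Lemma \ref{ccc}, $gLg^{-1}$ is then commensurable with $L$, and so is not cut by $W$ after all. Thus the theorem just quoted applies to $L$, and similarly to $L'$.
\end{proof}

We now see where duality enters.

\begin{corollary}\label{pd}
Let $(G,\partial G)$ be a $PD(n+2)$ pair, orientable or not. Then no edge of $\Gamma_{n,n+1}(G)$ is branched. Each edge is either canonical, or is special and has a $VPC(n+1)$ edge group.
\end{corollary}

\begin{proof}
Suppose first that the pair is orientable. If $G$ is $VPC$, then $\cE=\cF$ by Lemma \ref{vpc}, and all edges are canonical. Otherwise we use three facts from \cite{SS05}, which are recalled in section 2 of \cite{RSS}. The edge groups are $VPCn$ or $VPC(n+1)$. An $n$--canonical set over a $VPC(n+1)$ group $H$ is adapted to $\partial G$. Any two nontrivial adapted sets over $H$ are equivalent up to complementation.

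Suppose that $H$ separates a side $U$ of $e$ which is not fibred along $H$. Then $H$ has finite index in $G(e)$. After shrinking $H$, Lemma \ref{separates} gives an a.i. set $A\subset U$ over $H$ with $A$ and $U-A$ nontrivial. Suppose that an a.i. set $W$ over a $VPCn$ group $L$ crosses $A$. By Lemma \ref{contained} we may take $L\subset H$. As $W$ cuts $U$ but does not cross $e$, we may assume that $W\preceq U$. Then $W\cap U$ shows that $U$ is fibred, a contradiction. So $A$ and $U$ are both $n$--canonical, and $A$ is equivalent to $U$ or $U^*$. This is impossible.

In the non-orientable case, let $G^+$ be the orientation subgroup. Intersection with $G^+$ gives a bijection between the equivalence classes of nontrivial a.i. sets over $VPCk$ subgroups of $G$ and of $G^+$, and it preserves $\preceq$. So $\Gamma_{n,n+1}(G)$ is defined, and the two groups have the same CCCs with the same betweenness relation. Hence the sides of the edges of the two trees correspond, and the result for $G$ follows from that for $G^+$.
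\end{proof}

\begin{remark}
In a special canonical torus the two $VPCn$ splitting groups lie in $G(e)$, whereas Theorem \ref{main}(3) determines them up to commensurability. For orientable pairs this makes no difference, since the proof of Proposition 3.5 of \cite{RSS} uses only the essential annuli which these groups carry. Thus the orientable case of Corollary \ref{pd} is Theorem 4.1 of \cite{RSS}.
\end{remark}

\section{Comparisons with other splittings}\label{comparisons}

In this section $(G,\partial G)$ is an orientable $PD(n+2)$ pair with $G$ not $VPC$, and $\alpha$ is a special canonical torus with group $H$. We now let $T$ denote the tree of the completion $\Gamma^c_{n,n+1}(G)$, which has the same edge splittings as $\Gamma_{n,n+1}(G)$. We use the following structure, from Proposition 3.5 of \cite{RSS} and its proof, and from the account in section 5 of \cite{RSS} of results in \cite{SS05}.

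\begin{enumerate}
\item[(S1)] There is a segment $I=[v_1,v_2]$ of $T$ whose interior vertices have valence $2$ and whose edges all have stabilizer $H$ and give $\alpha$. Its stabilizer $\oH$ either equals $H$, or contains $H$ with index $2$ and reverses $I$. In the second case we call $\alpha$ \emph{twisted}.
\item[(S2)] Each $v=v_i$ is of peripheral Seifert type or of torus type. The group $G(v)$ has a normal $VPCn$ subgroup $L_i\subset H$, whose quotient $Q$ is the fundamental group of a compact $2$--orbifold $\Sigma$. The groups $L_1$ and $L_2$ are incommensurable.
\item[(S3)] The boundary of $\Sigma$ is divided into suborbifolds $\partial_0\neq\emptyset$ and $\partial_1$. The set $M$ of edges of $T$ at $v$ is the $Q$--set $\bigsqcup_cQ/\pi_1^{orb}(c)$, where $c$ runs over the components of $\partial_1$.
\end{enumerate}
Let $q_i$ be the edge of $I$ at $v_i$. The members of $M$ which lie in translates of $I$ come from one or two components of $\partial_1$, which we call the \emph{$\alpha$--components}. There are two exactly when $\alpha$ is untwisted and $v_1$ and $v_2$ are in the same orbit.

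Let $|\Sigma|$ be the underlying surface of $\Sigma$. An \emph{island} is a cone point, or a component of the closure of $\partial|\Sigma|-\partial_0$. Each island gives a connected graph of groups. Its vertices are the components of $\partial_1$, the cone points and the corner reflectors which it contains. It has an edge with group $\Z_2$ for each mirror having both ends at such vertices. An island consisting of just one mirror is given a vertex with group $\Z_2$, and also a loop with group $\Z_2$ if it is a circle.

Let $k$ be the number of islands. Let $b$ be the rank of the fundamental group of the surface obtained from $|\Sigma|$ by capping off the boundary circles which miss $\partial_0$. Collapsing $\Sigma$ inwards from $\partial_0$ shows that $Q$ is the free product of the groups of the islands and a free group of rank $b$. So if we join the islands by $k-1+b$ edges with trivial group, in any way which gives a connected graph, we obtain a graph of groups for $Q$. We call it a \emph{spine} of $v$. The vertices given by the $\alpha$--components are its \emph{$\alpha$--vertices}. Recall that a \emph{slide} moves the end of one edge along another edge whose group contains the group of the first.

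\begin{definition}
A \emph{model} for $v$ is a cocompact $Q$--tree $S$, without inversions, which contains $M$ as an invariant set of \emph{marked} vertices and has two further properties. Edges and unmarked vertices have finite stabilizers. No edge joins an unmarked vertex $z$ to a vertex in another orbit and has the same stabilizer as $z$.
\end{definition}

The tree of a spine is a model. A model has no unmarked vertex of valence $1$, so by cocompactness every branch at any vertex contains a marked vertex.

\begin{lemma}\label{slides}
The quotient graphs of groups of the models for $v$ are exactly those obtained from a spine by slides.
\end{lemma}

\begin{proof}
Replace each marked vertex group $A$ by $A\times\Z$. This has no effect on the possible slides. The models become reduced cocompact trees for one group, all with the same elliptic subgroups, so they lie in one deformation space \cite{Fo}. An infinite elliptic subgroup fixes a unique vertex, so this space is non-ascending. In such a space slides preserve reducedness, and any two reduced trees are joined by slides; see \cite{CF} and Theorem 7.2 of \cite{GL07}.
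\end{proof}

A \emph{choice of models} means an equivariant choice for the vertices in $Gv_1\cup Gv_2$. Given such a choice, let $\Lambda_i$ be the set of edges of the model for $v_i$ at the marked vertex $q_i$. The group $\oH$ acts on $\Lambda=\Lambda_1\sqcup\Lambda_2$, and the number of $H$--orbits in $\Lambda_i$ is the valence of the corresponding $\alpha$--vertex. A \emph{crossing block} is a subset $E$ of $\Lambda$ which meets each $\Lambda_i$ in a non-empty proper subset, and whose $\oH$--translates are pairwise equal or disjoint. As $L_i$ acts trivially on $\Lambda_i$, the stabilizer of a crossing block contains $L_1L_2$, which has finite index in $H$.

\begin{theorem}\label{splittings}
Let $\alpha$ be a special canonical torus with group $H$.
\begin{enumerate}
\item $\alpha$ crosses a splitting of $G$ over a $VPC$ subgroup if and only if there is a crossing block for some choice of models.
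\item $\alpha$ crosses a splitting of $G$ over $H$ if and only if the spines of $v_1$ and $v_2$ can be changed by slides so that every $\alpha$--vertex has valence at least $2$.
\item $\alpha$ crosses no a.i. set over $H$ if and only if, for some $i$, $G(v_i)=H$ and the image of $v_i$ in $\Gamma^c_{n,n+1}(G)$ has valence $2$.
\end{enumerate}
\end{theorem}

Slides produce only finitely many graphs of groups up to isomorphism, and $L_1L_2$ has finitely many orbits in $\Lambda$. So each criterion is a finite check. Part 3) confirms a possibility raised after Problem 3.7 of \cite{RSS}.

We take the midpoint of $I$ as base vertex of $T$. For $m\in M$, let $Z_m$ be the side of $m$ away from $v$. Thus $G$ is the disjoint union of the sets $Z_m$. If $m\neq q_i$ is an edge at $v_i$, then $G(m)\cap H$ fixes an edge of a model, and so is $VPCn$. Hence the edges of $T$ which are virtually fixed by $H$ are just those of $I$, and $\Comm_G(H)=\oH$.

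Given a choice of models, replace each vertex of $Gv_1\cup Gv_2$ by its model, attach each edge $m$ at the marked vertex $m$, and collapse each translate of $I$ to a point. This gives a $G$--tree $\widehat S$. The image $p$ of $I$, which we take as base vertex, has stabilizer $\oH$ and link $\Lambda$. The next lemma extends the sliding construction at the end of section 3 of \cite{RSS}.

\begin{lemma}\label{sufficient}
If $E$ is a crossing block with stabilizer $H'$, then $\alpha$ crosses a splitting over $H'$.
\end{lemma}

\begin{proof}
For each translate $hE$, $h\in\oH$, attach a new edge to $p$ and move the edges in $hE$ to its far end. Extend this equivariantly. The new edge for $E$ has stabilizer $H'$, and one of its sides, $X$, is the union of the branches at $p$ which start in $E$. Every branch at $p$ contains a marked vertex $m$ of the model for $v_1$ or $v_2$, and so contains the $H$--infinite set $Z_m$. As $E$ and its complement meet both $\Lambda_1$ and $\Lambda_2$, no corner of $(X,Z_{q_1})$ is small.
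\end{proof}

\begin{lemma}\label{colours}
Let $X$ be an a.i. set over a subgroup commensurable with $H$ which crosses the edges of $I$. Let $v=v_i$ and $q=q_i$. For each $m\in M-\{q\}$, exactly one of $Z_m\preceq X$ and $Z_m\preceq X^*$ holds, and each holds for some $m$.
\end{lemma}

We call this alternative the \emph{colour} which $X$ gives to $m$.

\begin{proof}
By Theorem \ref{main}(1), $X$ does not cross $m$. It cuts $Z_q\subset Z_m^*$, so it does not cut $Z_m$. As $Z_m$ is $H$--infinite, exactly one alternative holds, and $(X,Z_m)$ has exactly one small corner. Suppose that $Z_m\cap X$ is small for every $m\neq q$. There are finitely many orbits of edges, so by Lemma \ref{position}(2) these corners all lie in one neighbourhood of $H$. But their union is $X\cap Z_q^*$, which is not small. The same applies to $X^*$.
\end{proof}

The converse of Lemma \ref{sufficient} is an unfolding argument, in the spirit of the generalized Shenitzer--Swarup lemmas in \cite{DF} and \cite{To}.

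\begin{lemma}\label{unfold}
Let $f$ be an edge of a minimal $G$--tree such that $G(f)$ is $VPC$ and the sides of $f$ cross the edges of $I$. Then $G(f)\subset\oH$, and for some choice of models there is a crossing block preserved by $G(f)$.
\end{lemma}

\begin{proof}
As $\partial G$ is not empty, $G$ has cohomological dimension at most $n+1$, so $G(f)$ has length at most $n+1$. By Theorem \ref{main}(1), it is commensurable with $H$, and so has finite index in $\oH$. Thus $\oH$ fixes a vertex of the given tree. Let $X$ be the side of $f$ away from this vertex, so that the sets $hX$, $h\in\oH$, are pairwise equal or disjoint. A translate $gX$ crosses exactly the edges of $gI$.

Fix $v=v_i$. For $q,m,m'\in M$ with $m,m'\neq q$, say that $q$ is \emph{between} $m$ and $m'$ if some translate of $X$ crosses $q$ and gives $m$ and $m'$ different colours. This relation is $Q$--invariant. We claim that it makes $M$ a discrete pretree in the sense of \cite{Bo}. It is symmetric in $m$ and $m'$, and it fails when $m=m'$. If $q$ is between $m$ and $m'$, and $m''\neq q$, then $q$ is between $m''$ and one of $m$ and $m'$. Two points remain to be checked.

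First suppose that $q$ is between $m$ and $q'$, and that $q'$ is between $m$ and $q$. Then there are translates $X_1$ and $X_2$ of $X$ or $X^*$, crossing $q$ and $q'$ respectively, with
\[
Z_{q'}\preceq X_1,\quad Z_m\preceq X_1^*,\quad Z_q\preceq X_2,\quad Z_m\preceq X_2^*.
\]
As $X_2$ cuts $Z_{q'}$, it cuts $X_1$. Similarly $X_1$ cuts $X_2$. Translates of $X$ do not cross, so the remaining corner $X_1^*\cap X_2^*$ is small. Then $Z_m\preceq X_1^*\preceq X_2$, a contradiction.

Next fix $m$ and $m'$. By Lemma \ref{position}(2), there are points $z\in Z_m$ and $z'\in Z_{m'}$ which are separated by every translate of $X$ giving $m$ and $m'$ different colours. Only finitely many translates of $X$ separate two given points, and each crosses at most one member of $M$. So only finitely many $q$ are between $m$ and $m'$. This proves the claim.

A \emph{star} is a maximal subset of $M$ in which no two elements have anything between them. Joining each star to its elements gives a bipartite $Q$--tree which induces the given betweenness relation on $M$ (see \cite{Bo}, or chapter 3 of \cite{SS03}). Fix a model $S$ for $v$. Replace each star vertex, with its edges, by a copy of the convex hull of that star in $S$. This gives a $Q$--tree $S'$ which is the convex hull of $M$, and which has the following property:
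\begin{quote}
$(*)$ If $m$ and $m'$ lie in the same branch at $q$, then $q$ is not between them.
\end{quote}
As $Q$ is finitely generated and has finitely many orbits in $M$, the tree $S'$ is cocompact. There is an equivariant map $S'\to S$ which is the identity on $M$ and takes edges to edges. So $S'$ has finite edge stabilizers and no inversions. The stabilizer of an unmarked vertex of $S'$ either fixes an unmarked vertex of $S$ or fixes two vertices of $S'$, and in both cases it is finite. Now collapse, one at a time, the orbits of edges which violate the last condition in the definition of a model. This identifies no two marked vertices, creates no new vertex stabilizers, and preserves $(*)$. So we obtain a model satisfying $(*)$.

Make this choice for each orbit in $Gv_1\cup Gv_2$. By $(*)$, all marked vertices in a branch at $q_i$ receive the same colour from $X$. Let $E\subset\Lambda$ consist of the first edges of the branches whose marked vertices satisfy $Z_m\preceq X$. By Lemma \ref{colours}, $E$ meets each $\Lambda_i$ in a non-empty proper subset. For $h\in\oH$, the set $hE$ is obtained in the same way from $hX$. So $E$ is a crossing block, and $G(f)$ preserves it.
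\end{proof}

\begin{proof}[Proof of Theorem \ref{splittings}]
1) This is Lemmas \ref{sufficient} and \ref{unfold}.

2) If $G(f)$ in Lemma \ref{unfold} is conjugate to $H$, it equals $H$, since $\Comm_G(H)=\oH$ normalizes $H$. The block is then $H$--invariant, so each $\Lambda_i$ has at least two $H$--orbits. Conversely, suppose that each $\Lambda_i$ has a non-empty proper $H$--invariant subset $E_i$. In the untwisted case put $E=E_1\cup E_2$. In the twisted case put $E=E_1\cup\tau(\Lambda_1-E_1)$ with $\tau\in\oH-H$, so that $\tau E=\Lambda-E$. In both cases $E$ is a crossing block with stabilizer $H$. Now apply Lemmas \ref{sufficient} and \ref{slides}.

3) If $G(v_i)\neq H$, then $Q$ has no fixed point in a model, so the orbit of $q_i$ is unbounded. Thus the stated condition holds for $v_i$ exactly when $M-\{q_i\}$ is a single $H$--orbit. In that case an $H$--invariant set gives only one colour, and so cannot cross $\alpha$, by Lemma \ref{colours}.

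Otherwise, for each $i$, choose $m$ and $m'$ in different $H$--orbits of $M-\{q_i\}$, with $d(q_i,m)\leq d(q_i,m')$ in a model. Regard the last edge of $[q_i,m']$ as an edge of $\widehat S$, and let $B_i$ be its side away from $p$. This is a.i. over a subgroup of finite index in $L_i$, so $HB_i$ is a.i. over $H$. The set $HB_i$ lies in $Z_{q_i}^*$, contains $Z_{m'}$ and misses $Z_m$. Hence $HB_1\cup HB_2$ crosses $\alpha$.
\end{proof}

When the $\alpha$--components are circles, the criteria can be read off at once. Call $v_i$ \emph{small} if $|\Sigma|$ is planar, $\partial_0$ lies in one boundary circle of $|\Sigma|$, and there is at most one island other than the $\alpha$--components.

\begin{corollary}\label{explicit}
Suppose that $H/L_1$ and $H/L_2$ are infinite cyclic.
\begin{enumerate}
\item $\alpha$ crosses a splitting over $H$ if and only if neither $v_1$ nor $v_2$ is small.
\item $\alpha$ crosses no splitting over a $VPC$ subgroup if and only if some $v_i$ is small and one of the following holds: $\alpha$ is untwisted and $L_1L_2=H$, or $\alpha$ is twisted and $\oH/L_1L_2$ is a cyclic $2$--group.
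\end{enumerate}
\end{corollary}

\begin{proof}
1) Each $\alpha$--component is a circle, and so is an island by itself. A non-trivial edge can slide only along non-trivial edges. So slides preserve the vertex sets of the islands, and collapsing the islands always gives a connected graph with $k$ vertices and first Betti number $b$. Every such graph arises from a spine. If $b\geq1$, we can choose one with a cycle through all the vertices. If $b=0$, the graph is a tree. It can be chosen so that every $\alpha$--vertex has valence at least $2$ exactly when there are at least two other vertices. Finally $b=0$ exactly when $|\Sigma|$ is planar and only one of its boundary circles meets $\partial_0$. Now apply Theorem \ref{splittings}(2).

2) By part 1), we may assume that some $v_i$ is small. In any model, $H/L_i\cong\Z$ acts freely on $\Lambda_i$. Suppose that $\alpha$ is untwisted. If $L_1L_2\neq H$, choose $a_i\in\Lambda_i$. Then $L_1L_2\{a_1,a_2\}$ is a crossing block. If $L_1L_2=H$, a crossing block would have stabilizer $H$, which part 1) excludes.

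Suppose that $\alpha$ is twisted. By part 1), $\Lambda_1$ is a single $H$--orbit in every model, so $\Lambda\cong\oH/L_1$. Blocks containing the coset $L_1$ correspond to subgroups $H'$ with $L_1\subset H'\subset\oH$. Such a block is a crossing block exactly when $H'\neq\oH$ and $H'\not\subset H$, and then $H'$ also contains $L_2$. So there is no crossing block exactly when $H/L_1L_2$ is the only maximal subgroup of the finite group $\oH/L_1L_2$. As this subgroup has index $2$, that happens exactly when $\oH/L_1L_2$ is a cyclic $2$--group.
\end{proof}

\section{Results in dimension $3$}\label{dim3}

For an orientable $PD3$ pair, $H$ is $\Z\times\Z$, so Corollary \ref{explicit} always applies. The base orbifolds have no mirrors, by Lemma 6.1 of \cite{RSS}, so the islands are the cone points and the components of $\partial_1$. If there is one $\alpha$--component $c$, then $\Sigma$ must have some other island, by the minimality of $T$. The small cases are then the following.
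\begin{enumerate}
\item $\Sigma$ is an annulus. One boundary circle is $c$, and the other consists of one arc of $\partial_0$ and one arc of $\partial_1$.
\item $\Sigma$ is an annulus with one cone point, and its boundary circles are $c$ and $\partial_0$.
\item $\Sigma$ is a pair of pants, and its boundary circles are $c$, $\partial_0$ and a second component of $\partial_1$.
\end{enumerate}
If there are two $\alpha$--components, the small cases are the pair of pants bounded by them and by $\partial_0$, and the three orbifolds obtained from this by adding one cone point, one arc of $\partial_1$ or one circle of $\partial_1$.

Only the first case in the list is of torus type, and it is the exception anticipated in \cite{RSS}. In all the other small cases the vertex is of Seifert type, and still $\alpha$ crosses no splitting over $H$.

\begin{example}
Glue two cable spaces along one boundary torus of each, so that the two fibres have intersection number $d\geq1$ in the common torus. This is a special canonical torus $\alpha$, and both adjacent vertices are as in case 2) above. By Theorem \ref{splittings}(3), $\alpha$ crosses an a.i. set over its group $H$. By Corollary \ref{explicit}, it crosses no splitting over $H$. As $L_1L_2$ has index $d$ in $H$, it crosses a splitting over some $VPC$ subgroup if and only if $d\geq2$. When $d=1$ the group is
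\[
G=\langle x,y\mid[x^s,y^t]=1\rangle,\qquad s,t\geq2.
\]
So for these $3$--manifold groups the JSJ torus is not canonical, although it has intersection number zero with every splitting over a $VPC$ subgroup.
\end{example}

\section{Some related questions}\label{questions}

Theorem \ref{main} holds for general groups, but the proof of Theorem \ref{splittings} uses the orbifold structure of the vertices next to the torus.

\begin{problem}
For general $G$, which special or branched edges of $\Gamma_{n,n+1}(G)$ cross a splitting over a $VPC(n+1)$ subgroup?
\end{problem}

A $PD(n+2)$ pair has no nontrivial a.i. sets over $VPC$ subgroups of length greater than $n+1$. Other groups may have them, and our arguments say nothing about such sets.

\begin{problem}
For general $G$, which edges of $\Gamma_{n,n+1}(G)$ cross no a.i. set over a $VPC$ subgroup of any length?
\end{problem}

\end{document}
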